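\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
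\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\numberwithin{equation}{section}

\title[Distributions with factorially large symmetries]{Vector distributions with factorially large symmetries via products of Hankel minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doubrov and Zelenko found distributions on $n$-dimensional manifolds whose symmetry algebras have dimension of order $1.618^n$ and are determined by weighted jets of order quadratic in $n$. We include their examples in a two-parameter family and compute all its symmetry algebras. These are finite-dimensional, of dimension of order $2.247^n$ in rank $4$. When the rank is allowed to grow, the dimension can exceed $(n/(9\log n))^n$ and the jet order can be cubic in $n$. We also prove that, for fixed degree of nonholonomy $\mu$, the positive depth of every finite-dimensional Tanaka prolongation is bounded by a polynomial in $n$. For each $\mu\ge3$ we show that the largest finite dimension of a Tanaka prolongation is $n^{\Theta(n)}$.
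\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algebraic setting: the size of a finite Tanaka prolongation}
Throughout, $\m=\m_{-\mu}\oplus\dots\oplus\m_{-1}$ is a real graded Lie algebra of dimension $n$ and negative depth $\mu$. It is assumed to be \emph{fundamental}, that is, generated by $\m_{-1}$. Its \emph{rank} is $\dim\m_{-1}$.

\begin{defin}
A \emph{partial prolongation} of $\m$ is a graded Lie algebra with negative part $\m$ in which no non-zero element of non-negative degree commutes with $\m$. The \emph{Tanaka prolongation} $\g=\g(\m)$ is the partial prolongation into which all the others embed. If $\dim\g<\infty$, then $\m$ is \emph{of finite type}, and the largest $\nu$ with $\g_\nu\ne0$ is the \emph{positive depth}.
\end{defin}

We shall use \emph{Tanaka's criterion} (\cite{tan}, see also \cite{DZ2026}): $\m$ is of finite type if and only if its complexification has no degree-preserving derivation of rank one that vanishes on $[\m,\m]$.

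Doubrov and Zelenko \cite{DZ} asked how large $\dim\g$ and $\nu$ can be when they are finite. For each $n\ge7$ they constructed an algebra of rank $3$ and negative depth $n-4$ with
\begin{equation}\label{DZ}
\dim\g=\Fib_{n-1}+n+2,\qquad \nu=\lfloor (n-3)^2/4\rfloor-2,
\end{equation}
where $\Fib_j$ is the $j$-th Fibonacci number. We know of no examples in the literature with faster growth. In CR geometry, where $\mu=2$ and $\g_0$ is required to preserve a complex structure, Gregorovi\v c and Meylan \cite{GM} showed that the positive depth can be arbitrarily large, and Beloshapka \cite{Bel} bounded it in terms of the codimension.

We improve both growth rates in \eqref{DZ}, and we prove upper bounds that hold for all algebras of a given negative depth.

\subsection{The examples}
For integers $k\ge3$ and $\ell\ge1$, let $\m_{k,\ell}$ have the graded basis
\begin{align*}
\m_{-1}&=\langle X,\ E_1,\ F_0,\dots,F_{\ell-1}\rangle,\\
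\m_{-2}&=\langle E_2,\ N_0,\dots,N_\ell\rangle,\\
\m_{-i}&=\langle E_i\rangle,\qquad 3\le i\le k,
\end{align*}
with the following non-zero brackets:
\begin{equation}\label{brackets}
\begin{gathered}
{}[X,E_i]=E_{i+1}\quad(1\le i<k),\\
[E_1,F_j]=N_j,\qquad [F_j,X]=N_{j+1}\quad(0\le j<\ell).
\end{gathered}
\end{equation}
It is fundamental, of dimension $n=k+2\ell+2$, rank $\ell+2$ and negative depth $k$. Call a sequence $(a_0,\dots,a_k)$ of non-negative integers \emph{admissible} if $a_i+a_{i+1}\le\ell$ for $0\le i<k$. Let $\Phi(k,\ell)$ be the number of admissible sequences.

\begin{thm}\label{main}
For all $k\ge3$ and $\ell\ge1$ the algebra $\m_{k,\ell}$ is of finite type, and
\[
\dim\g(\m_{k,\ell})=\Phi(k,\ell)+k+6,\qquad
\nu=\ell\left\lfloor\frac{(k+1)^2}{4}\right\rfloor-2 .
\]
\end{thm}

The algebra $\m_{k,1}$ is the one studied in \cite{DZ}, and $\Phi(k,1)=\Fib_{k+3}$. So the case $\ell=1$ is \eqref{DZ}. Larger values of $\ell$ give faster growth.

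\begin{cor}\label{growth}
Put $\rho_\ell=\bigl(2\sin\frac{\pi}{4\ell+6}\bigr)^{-1}>(2\ell+3)/\pi$.
\begin{enumerate}[(a)]
\item We have $\rho_\ell^k\le\Phi(k,\ell)\le(\ell+1)\rho_\ell^k$. Thus in fixed rank $\ell+2$ the dimension of $\g(\m_{k,\ell})$ has order $\rho_\ell^{\,n}$. Here $\rho_1\approx1.618$ and $\rho_2\approx2.247$.
\item For every sufficiently large $n$ there is an $n$-dimensional $\m$ of finite type with
\[
\dim\g(\m)\ge\Bigl(\frac{n}{9\log n}\Bigr)^{n}.
\]
\item There are $n$-dimensional algebras of finite type with $\nu=(\frac1{54}+o(1))\,n^3$.
\end{enumerate}
\end{cor}

Theorem~\ref{main} and Corollary~\ref{growth} are proved in sections~\ref{partial} and~\ref{maximal}.

\subsection{The order of growth for fixed negative depth}
The depth of the algebras in Corollary~\ref{growth} tends to infinity. Factorial growth also occurs in bounded depth, and there it cannot be exceeded.

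\begin{thm}\label{depth}
Fix $\mu$.
\begin{enumerate}[(a)]
\item If $\mu\ge3$, there are algebras $\m$ of finite type, of negative depth $\mu$ and dimension at most $n$, such that
\[
\dim\g(\m)\ge n^{(1-2/\mu-o(1))\,n}\qquad(n\to\infty).
\]
\item There is a constant $C_\mu$ such that every $n$-dimensional $\m$ of finite type and negative depth $\mu$ satisfies
\[
\nu\le n^{C_\mu},\qquad \dim\g(\m)\le n^{C_\mu n}.
\]
\end{enumerate}
\end{thm}

Part (a) is proved in section~\ref{lower} and part (b) in section~\ref{upper}.

\smallskip
\textbf{Conclusion.} A finite-dimensional Tanaka prolongation admits no bound on its dimension that is exponential in $n$, and no bound on its positive depth that is quadratic in $n$. For each fixed $\mu\ge3$, the logarithm of the largest finite value of $\dim\g(\m)$ with $\dim\m\le n$ has order exactly $n\log n$. We do not know whether $C_\mu$ can be taken independent of $\mu$, or whether \eqref{DZ} can be exceeded in rank $3$.

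\subsection{Geometric consequences}
A regular bracket-generating distribution has at each point a fundamental graded Lie algebra, its \emph{symbol}. The negative depth of the symbol is the degree of nonholonomy. The \emph{flat distribution} of type $\m$ is the left-invariant distribution defined by $\m_{-1}$ on the simply connected group of $\m$. For $\m$ of finite type its infinitesimal symmetries form the algebra $\g(\m)$ \cite{tan}, and $\nu+1$ is the order of the weighted jet needed to determine them. For any regular bracket-generating distribution on a connected manifold, the dimension of the symmetry algebra is at most the supremum of the dimensions of the prolongations of its symbols \cite[Theorem~1]{Kru}. Our theorems therefore give the following.

\begin{cor}
For $k\ge3$ and $\ell\ge1$ there is a distribution of rank $\ell+2$ on $\bbR^{k+2\ell+2}$ whose symmetry algebra has dimension $\Phi(k,\ell)+k+6$. The weighted jet order needed to determine its symmetries is $\ell\lfloor(k+1)^2/4\rfloor-1$.

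A regular bracket-generating distribution on a connected $n$-manifold, with degree of nonholonomy $\mu$ and with all symbols of finite type, has a symmetry algebra of dimension at most $n^{C_\mu n}$. For $\mu\ge3$ the exponent $C_\mu n$ cannot be replaced by $o(n)$.
\end{cor}

Section~\ref{geometry} explains the geometric origin of the algebras $\m_{k,\ell}$.

\section{A partial Tanaka prolongation}\label{partial}

In this section and the next, $\m=\m_{k,\ell}$. We write $\m=\fn\ltimes W$, where $\fn=\langle X,E_1,\dots,E_k\rangle$ and $W=W_{-1}\oplus W_{-2}$ is the abelian ideal spanned by the $F_j$ and the $N_j$.

\subsection{A module attached to the rational normal curve}
Give the variable $x_i$ of $\bbR[x_0,\dots,x_k]$ the weight $i$, and consider the operators
\begin{gather*}
E_i=\partial_{x_i}\quad(0\le i\le k),\qquad I=\sum_{i=0}^k x_i\partial_{x_i},\qquad J=\mathrm{id},\\
X=-\sum_{i=0}^{k-1}x_i\partial_{x_{i+1}},\qquad
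Y=-\sum_{i=1}^{k}i(k+1-i)\,x_i\partial_{x_{i-1}},\qquad H=[Y,X].
\end{gather*}
With the convention $E_{-1}=E_{k+1}=0$ we have
\begin{gather*}
[X,E_i]=E_{i+1},\qquad [Y,E_i]=i(k+1-i)E_{i-1},\\
[H,E_i]=(k-2i)E_i,\qquad [I,E_i]=-E_i.
\end{gather*}
Thus $X,H,Y$ span a copy of $\fsl_2$, which acts irreducibly on $V=\langle E_0,\dots,E_k\rangle$. Together with $I$ they span $\gl_2$. The Lie algebra
\[
\fa=(\gl_2\ltimes V)\oplus\langle J\rangle
\]
has dimension $k+6$. We grade it by the shift of weights. Its negative part is then $\fn$, and its positive part is $\langle Y\rangle$, in degree $1$.

The vectors $E(t)=\exp(t\ad X)E_0=\sum_i t^iE_i/i!$ trace a rational normal curve in the projectivization of $V$. Let $\cP\subset\Sym^{\ell+1}V$ be the span of the coefficients of $E(t)^{\ell+1}$, viewed as a polynomial in $t$. It is the $\gl_2$-submodule generated by the highest weight vector $E_0^{\ell+1}$. Put
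\[
R=\Sym(V)/(\cP),\qquad
\cW=\{f\in\bbR[x_0,\dots,x_k]: E(t)^{\ell+1}f=0\ \text{for all }t\}.
\]
Since $[\fa,\cP]\subset\cP$, the space $\cW$ is an $\fa$-module. It is graded by weight.

\subsection{A basis of products of Hankel minors}
The following lemma is essentially known. The equality $\dim R=\Phi(k,\ell)$ is \cite[Theorem~2.5]{AS}. Admissible monomials go back to Levi \cite{Levi} and also appear in \cite{SF}, and the products of minors used below were studied by Conca \cite{Conca}. We give a short proof because we need the weights as well.

\begin{lem}\label{basis}
We have $\dim R=\dim\cW=\Phi(k,\ell)$. The dimension of the weight $w$ component of $\cW$ is the number of admissible sequences with $\sum_i ia_i=w$.
\end{lem}

\begin{proof}
To a monomial with exponents $(a_0,\dots,a_k)$ assign the number $\omega=\sum_i i^2a_i$.

A non-admissible monomial in the $E_i$ is divisible by some $E_i^jE_{i+1}^{\ell+1-j}$. This divisor occurs in a coefficient of $E(t)^{\ell+1}$. All other monomials of that coefficient have the same degree and the same sum of indices, so by convexity they have larger $\omega$. Hence in $R$ a non-admissible monomial is a combination of monomials of the same degree and larger $\omega$. It follows that the admissible monomials span $R$. The pairing $(u,f)\mapsto(uf)(0)$ embeds $\cW$ in $R^*$, so
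\[
\dim\cW\le\dim R\le\Phi(k,\ell).
\]

Put $z_i=i!\,x_i$, so that $E(t)z_i=t^i$. For indices $0\le i_1<\dots<i_r\le k$ with all gaps at least $2$, let
\[
\Delta(i_1,\dots,i_r)=\det\bigl(z_{i_b-b+a}\bigr)_{a,b=1}^r ,
\]
the empty determinant being $1$. All subscripts here lie between $0$ and $k$. A translation along $E(t)$ changes the matrix by a multiple of $(t^{i_b-b+a})$, which has rank at most one. Therefore $E(t)^2\Delta=0$. By the Leibniz rule, every product of $\ell$ such minors lies in $\cW$.

The minor $\Delta$ is homogeneous of weight $\sum_b i_b$. The numbers $i_b-b$ strictly increase, so by the rearrangement inequality the diagonal term $z_{i_1}\cdots z_{i_r}$ is the only term of $\Delta$ with maximal $\omega$.

Now write an admissible monomial as $z_{j_1}\cdots z_{j_d}$ with $j_1\le\dots\le j_d$. Admissibility means that $j_{b+\ell}\ge j_b+2$. Group the factors according to the residue of $b$ modulo $\ell$. Each group is the diagonal term of a minor. The product of these $\ell$ minors is a weight-homogeneous element of $\cW$, and the given monomial is its only term with maximal $\omega$. These $\Phi(k,\ell)$ products are therefore linearly independent, and they form a basis of $\cW$.
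\end{proof}

For an admissible sequence, with $a_{-1}=0$, we have
\begin{equation}\label{topweight}
\begin{split}
\sum_i ia_i&\le k(a_k+a_{k-1})+(k-2)(a_{k-2}+a_{k-3})+\cdots\\
&\le\ell\bigl(k+(k-2)+\cdots\bigr)=\ell\lfloor(k+1)^2/4\rfloor .
\end{split}
\end{equation}
Equality holds for $(\dots,0,\ell,0,\ell)$. So this number is the largest weight in $\cW$.

\subsection{The partial prolongation}
Regard $\cW$ as an abelian Lie algebra, and place its weight $w$ component in degree $w-2$. Define the graded Lie algebra
\[
\g'=\fa\ltimes\cW .
\]
By Lemma~\ref{basis}, the polynomials
\[
N_j=x_0^j\quad(0\le j\le\ell),\qquad F_j=x_0^jx_1\quad(0\le j<\ell)
\]
form a basis of the negative part of $\cW$. They satisfy \eqref{brackets}, so the negative part of $\g'$ is $\m$.

A polynomial annihilated by $E_1,\dots,E_k$ depends only on $x_0$. Hence the $\fn$-invariants of $\cW$ are
\begin{equation}\label{invariants}
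\cW^{\fn}=W_{-2}.
\end{equation}
The centralizer of $\fn$ in $\fa$ is $\langle E_k,J\rangle$, and $J$ acts on $W$ as the identity. Thus $\g'$ is a partial prolongation of $\m$. We view it as a subalgebra of $\g=\g(\m)$.

\section{End of proof of Theorem~\ref{main}: maximality}\label{maximal}

In view of Lemma~\ref{basis} and \eqref{topweight}, Theorem~\ref{main} follows from the next statement.

\begin{prop}\label{equal}
We have $\g=\g'$.
\end{prop}

For $i\ge0$ the $\g_0$-module $\g_i$ embeds in $\Hom(\m_{-1},\g_{i-1})$. By induction, every $\g_i$ is finite-dimensional, and $\ad I$ and $\ad J$ are diagonalizable on it with integer eigenvalues. Let $\g^{(\sigma)}$ be the eigenspace of $\ad J$ with eigenvalue $\sigma$. We have $\fn\subset\g^{(0)}$ and $W\subset\g^{(1)}$, and the same induction gives $\g^{(\sigma)}=0$ for $\sigma\ge2$. The next three lemmas determine the remaining eigenspaces and prove Proposition~\ref{equal}.

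\begin{lem}\label{one}
We have $\g^{(1)}=\cW$.
\end{lem}

\begin{proof}
The $V$-invariants of $\g^{(1)}$ form a graded subspace stable under $\ad X$. Since $\g^{(1)}$ commutes with $W$, the map $\ad X$ is injective on this subspace in non-negative degrees. There are no invariants in degree $-1$, because $\ad E_1$ is injective on $W_{-1}$. Hence there are none in higher degrees. In degree $-2$ the invariants are the multiples of $N_0$.

The commuting operators $\ad E_i$ are locally nilpotent. Indeed, for $i\ge1$ they lower the degree, while $\ad E_0$ preserves each $\g_j$ and lowers the eigenvalue of $\ad I$. Consequently every non-zero $V$-submodule of $\g^{(1)}$ contains $N_0$.

The graded $V$-submodule $(\ad E_0)^{\ell+1}\g^{(1)}$ vanishes in degree $-2$, so it is zero. Taking commutators with $\ad X$, we see that $\cP$ annihilates $\g^{(1)}$. So $\g^{(1)}$ is an $R$-module. Choose a linear form $\varepsilon$ on it with $\varepsilon(N_0)=1$. The pairing $(u,w)\mapsto\varepsilon(uw)$ embeds $\g^{(1)}$ in $R^*$. Since $\g^{(1)}\supset\cW$ and $\dim\cW=\dim R$, the lemma follows.
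\end{proof}

\begin{lem}\label{zero}
We have $\g^{(0)}=\fa$.
\end{lem}

\begin{proof}
\textbf{1.} \emph{The centralizer of $\fn$ in $\g^{(0)}$ is $\langle E_k,J\rangle$.}
Let $\phi$ be an element of this centralizer of degree $i$. If $i<0$, then $\phi$ lies in the center $\langle E_k\rangle$ of $\fn$. If $i\ge0$, then $\phi$ is determined by the $\fn$-equivariant map $\ad\phi\colon W\to\cW$.

For $i>0$ this map kills $W_{-2}$ by \eqref{invariants}. It then sends $W_{-1}$ into $\cW^\fn$, so it kills $W_{-1}$ too.

For $i=0$, let $f(x_0)$ have degree less than $\ell$, and write $[\phi,x_1f]=x_1g(x_0)$. Applying $E_1$ and $X$ gives $[\phi,f]=g$ and $[\phi,x_0f]=x_0g$. Hence $[\phi,x_0^j]=x_0^j[\phi,N_0]$ for $j\le\ell$. The case $j=\ell$ forces $[\phi,N_0]$ to be a constant. So $\ad\phi$ is scalar on $W$, and $\phi\in\langle J\rangle$.

\smallskip
\textbf{2.} \emph{The algebra $\g^{(0)}$ is finite-dimensional.}
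The kernel of its action on $\cW$ is a graded ideal. If this ideal were non-zero, its lowest component would commute with $\fn$, and so would contain $E_k$ or $J$. But both act non-trivially on $x_k\in\cW$. Thus $\g^{(0)}$ embeds in $\gl(\cW)$.

\smallskip
Let $\fh_\sigma\subset\g^{(0)}$ be the eigenspace of $\ad I$ with eigenvalue $\sigma$. It is a finite-dimensional $\fsl_2$-module. In such a module the number of irreducible summands is the dimension of the kernel of $X$, and this kernel generates the module.

\smallskip
\textbf{3.} \emph{Negative eigenvalues.}
Let $\sigma$ be the least eigenvalue. Then $\sigma\le-1$, and $\fh_\sigma$ commutes with $V\subset\fh_{-1}$. By step~1 the kernel of $\ad X$ in $\fh_\sigma$ is $\langle E_k\rangle$. Hence $\sigma=-1$ and $\fh_{-1}=V$. In the same way,
\begin{equation}\label{faithful}
\text{the centralizer of $V$ in $\textstyle\bigoplus_{\sigma\ge0}\fh_\sigma$ is $\langle J\rangle$.}
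\end{equation}

\smallskip
\textbf{4.} \emph{The eigenvalue $0$} (compare \cite[Proposition~1]{DZ}).
By \eqref{faithful}, $\fh_0/\langle J\rangle$ is a graded $\fsl_2$-submodule of $\gl(V)$. It contains $\gl_2$, and its negative part is $\langle X\rangle$. The centralizer of the regular nilpotent operator $X$ in $\gl(V)$ is spanned by the powers $X^j$, of degree $-j$. Only those with $j=0,1$ lie in our submodule. It therefore equals $\gl_2$.

\smallskip
\textbf{5.} \emph{Positive eigenvalues.}
If $\fh_1\ne0$, choose a non-zero homogeneous $\phi\in\fh_1$ with $[X,\phi]=0$. Its degree is non-negative. Let $A_i\in\gl_2\subset\gl(V)$ be the image of $[\phi,E_i]$. The Jacobi identity gives
\[
A_iE_j=A_jE_i,\qquad A_{i+1}=[X,A_i].
\]
As $(\ad X)^3=0$ on $\gl_2$, we get $A_3=0$ and so $A_0E_3=0$. Here we use $k\ge3$.

Being homogeneous of non-negative degree, $A_0$ lies in $\langle Y\rangle$ or in $\langle H,I\rangle$. In the first case $A_0E_3=0$ gives $A_0=0$. In the second case $A_2=0$, so $A_0$ kills both $E_2$ and $E_3$, and again $A_0=0$. Thus $[\phi,E_0]\in\langle J\rangle$. Applying $\ad X$ shows that $\phi$ commutes with $E_1,\dots,E_k$, contrary to step~1.

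So $\fh_1=0$. By \eqref{faithful} and induction, $\fh_\sigma=0$ for all $\sigma\ge1$.
\end{proof}

\begin{lem}
We have $\g^{(\sigma)}=0$ for $\sigma<0$.
\end{lem}

\begin{proof}
Suppose not. Among all non-zero homogeneous elements of these eigenspaces choose $\phi$ of least degree. This degree is non-negative. By minimality $[\phi,\fn]=0$, so $[\phi,W]\ne0$. By minimality again, $\phi\in\g^{(-1)}$. Thus $\psi=\ad\phi\colon W\to\fa$ is $\fn$-equivariant, and
\begin{equation}\label{symm}
[\psi(w),w']=[\psi(w'),w]\qquad(w,w'\in W).
\end{equation}
The space $\psi(W_{-2})$ commutes with $\fn$ and has degree at least $-2>-k$. So $\psi(w)=c(w)J$ on $W_{-2}$, with $c$ linear. As $\dim W_{-2}\ge2$, equation \eqref{symm} gives $c=0$. Now $\psi(W_{-1})$ commutes with $\fn$, so it too lies in $\langle J\rangle$. Taking $w'=N_0$ in \eqref{symm} shows that it vanishes. This contradicts $[\phi,W]\ne0$.
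\end{proof}

Proposition~\ref{equal} and Theorem~\ref{main} are proved.

\begin{proof}[Proof of Corollary~\ref{growth}]
Let $\Gamma$ be the symmetric matrix indexed by $0\le a,b\le\ell$ with $\Gamma_{ab}=1$ if $a+b\le\ell$ and $\Gamma_{ab}=0$ otherwise. Then $\Phi(k,\ell)$ is the sum of the entries of $\Gamma^k$. Put $\varphi=\pi/(4\ell+6)$ and $v_a=\cos((2a+1)\varphi)>0$. We have
\[
\sum_{b=0}^{\ell-a}v_b=\frac{\sin(2(\ell-a+1)\varphi)}{2\sin\varphi}=\rho_\ell v_a .
\]
So $\rho_\ell$ is the Perron eigenvalue of $\Gamma$, and also its operator norm. The sum of the entries of a non-negative matrix of size $\ell+1$ lies between its norm and $\ell+1$ times its norm. This gives (a).

For (b) take $\ell=\lfloor n/(2\log n)\rfloor$ and $k=n-2\ell-2$. For large $n$,
\[
\rho_\ell^k\ge\Bigl(\frac n{\pi\log n}\Bigr)^{n-n/\log n-2}
\ge\frac1{n^2}\Bigl(\frac{n}{e\pi\log n}\Bigr)^n,
\]
and $e\pi<9$. For (c) take $\ell=\lfloor n/6\rfloor$ and $k=n-2\ell-2$.
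\end{proof}

\section{The lower bound for fixed depth}\label{lower}

We prove Theorem~\ref{depth}(a) by comparing the numbers of equations and unknowns, in the manner of the Golod--Shafarevich inequality.

Let $r\ge3$ and $p\ge2$. Let $\ff$ be the free nilpotent Lie algebra of step $\mu$ on generators $X_0,\dots,X_{r-1}$ of degree $-1$, and put $d=\dim\ff$. Exponential coordinates on its simply connected group have weights $w_1,\dots,w_d\le\mu$. Denote by $\widetilde X_i$ the left-invariant vector field of $X_i$. Let $\cS$ be the space of $p$-tuples $(f_0,\dots,f_{p-1})$ of polynomials on the group such that
\begin{equation}\label{system}
\sum_{i+j=s}\widetilde X_if_j=0,\qquad 0\le s\le p+r-2 .
\end{equation}
Left translations make $\cS$ an $\ff$-module. Placing its weight $j$ component $\cS_j$ in degree $j-2$, we obtain a graded Lie algebra $\ff\ltimes\cS$ with negative part
\[
\m=\ff\ltimes(\cS_0\oplus\cS_1).
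\]

\begin{prop}\label{count}
The algebra $\m$ is fundamental and of finite type. It satisfies $\dim\m\le d+rp$ and $\dim\g(\m)\ge\bigl(p/(\mu r)\bigr)^d$.
\end{prop}

\begin{proof}
We have $\cS_0=\bbR^p$. The space $\cS_1$ consists of the $r\times p$ matrices $a$ with $\sum_{i+j=s}a_{ij}=0$ for all $s$, and $[a,X_i]$ is the $i$-th row of $a$. So $\dim\m=d+rp-r+1$. The rows of the matrices whose only non-zero entries are $a_{0,j+1}=1$ and $a_{1,j}=-1$ span $\cS_0$. Hence $\m$ is fundamental.

Suppose that a derivation of the complexification vanishes on $[\m,\m]$ and acts in degree $-1$ by $u\mapsto\xi(u)v$, with $\xi$ and $v$ non-zero. Then $v$ commutes with $\ker\xi$, so $\ad v$ has rank at most one in degree $-1$. If the $\ff$-component of $v$ were non-zero, this rank would be at least $r-1\ge2$. So $v$ is a matrix $(\alpha_i\beta_j)$ of rank one whose antidiagonal sums vanish. This says that the non-zero polynomials $\sum\alpha_it^i$ and $\sum\beta_jt^j$ have zero product, which is impossible. By Tanaka's criterion, $\m$ is of finite type.

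Only constant tuples are $\ff$-invariant. So $\ff\ltimes\cS$ is a partial prolongation, and $\dim\g(\m)\ge\dim\cS$. Let $u_j$ be the dimension of the space of polynomials of weight $j$. By \eqref{system},
\[
\dim\cS_j\ge pu_j-(p+r-1)u_{j-1}.
\]
Take $\tau=(p-1)/(p+r-1)$. Then $p-(p+r-1)\tau=1$ and $1-\tau^{w_i}\le\mu(1-\tau)\le\mu r/p$. Therefore
\[
\dim\cS\ge\sum_j\tau^j\dim\cS_j\ge\frac{p-(p+r-1)\tau}{\prod_{i}(1-\tau^{w_i})}\ge\Bigl(\frac p{\mu r}\Bigr)^d.\qedhere
\]
\end{proof}

By Witt's formula, $d\sim r^\mu/\mu$ as $r\to\infty$. Given a large $n$, take the largest $r$ with $d\le n-n/\log n$, and put $p=\lfloor n/(r\log n)\rfloor$. Then $\dim\m\le n$, $d=(1-o(1))n$ and $p/(\mu r)=n^{1-2/\mu-o(1)}$. This proves Theorem~\ref{depth}(a).

\section{The upper bound for fixed depth}\label{upper}

The notation of this section is independent of sections~\ref{partial}--\ref{lower}. As in the proof of Tanaka's criterion in \cite{DZ2026}, which follows Naruki, we study the dual $\m$-module of $\g$ and descend through central quotients of $\m$. That proof uses the trace on a module of finite rank. Here that rank may be exponential in $n$, and we replace the trace by an argument that controls degrees polynomially.

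\subsection{Monomials over the center}
Let $A=\bigoplus_{j\ge0}A_j$ be a graded real associative algebra with unit, and let $Z$ be its center.

\begin{defin}
The algebra $A$ is \emph{torsion-free up to degree $\lambda$} if $za\ne0$ for all non-zero homogeneous $z\in Z$ and $a\in A$ with $\deg z+\deg a\le\lambda$.
\end{defin}

For a Lie subalgebra $\Lambda\subset A$ put $\Lambda^1=\Lambda$ and $\Lambda^{j+1}=[\Lambda,\Lambda^j]$. We write $y^\alpha=y_1^{\alpha_1}y_2^{\alpha_2}\cdots$ for ordered monomials. The next proposition adapts the classical reduction of nilpotent enveloping algebras to Weyl algebras \cite[\S4.7]{Dix}. It keeps track of degrees and avoids localization, since in our application all central elements of positive degree are nilpotent.

\begin{prop}\label{monomials}
For each $s\ge0$ there is a constant $C$ with the following property. Let $b\ge2$, and let $A$ be torsion-free up to degree $\lambda\ge b^C$. Suppose that $A$ is generated by $Z$ and homogeneous elements $t_1,\dots,t_q$, where $q\le b$ and $1\le\deg t_i\le b$. Suppose also that $\Lambda=Z+\sum_iZt_i$ is a Lie subalgebra with $\Lambda^{s+1}\subset Z$. Let $T_m$ be the $Z$-span of the products of at most $m$ of the $t_i$.

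Then there are a non-zero homogeneous $\gamma\in Z$ and homogeneous $y_1,\dots,y_\kappa\in A$ of positive degree, with $0\le\kappa\le sq$ and all degrees at most $b^C$, such that:
\begin{enumerate}[(a)]
\item if $mb^C\le\lambda$, then $\gamma^mT_m$ lies in a $Z$-submodule of $A$ generated by at most $(sm+1)^{2\kappa}$ homogeneous elements;
\item if $\sum_\alpha c_\alpha y^\alpha=0$ with $c_\alpha\in Z$ is a homogeneous relation of degree $e$, and $eb^C\le\lambda$, then all $c_\alpha$ vanish.
\end{enumerate}
\end{prop}

\begin{proof}
Call a quantity \emph{small} if it is at most $b^{C'}$, with $C'$ depending only on $s$. Each cancellation of a central factor below takes place in small degree, or in degree at most $e$ times a small quantity. It is therefore legitimate when $C$ is large enough.

We use induction on $s$. For $s=0$ we have $A=Z$, and we take $\kappa=0$ and $\gamma=1$. Let $s\ge1$.

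\smallskip
\textbf{1.} \emph{Choice of a minor.}
Let $a_1,a_2,\dots$ be the iterated brackets of $s$ of the $t_i$. The matrix $([t_i,a_j])$ has homogeneous entries in $Z$. Choose a non-zero minor $\delta$ of the largest possible size $h\le q$, with $\delta=1$ if $h=0$. Its degree is at most $(s+1)b^2$. Let $y_1,\dots,y_h$ be the elements $a_j$ belonging to its columns. The adjugate matrix gives homogeneous $x_1,\dots,x_h\in\Lambda$ with
\[
[x_i,y_i]=\delta,\qquad [x_i,y_j]=0\quad(i\ne j).
\]
The bordering minors of size $h+1$ vanish. This says that $\delta[t,a]=\sum_j[t,y_j][x_j,a]$ for $t\in\Lambda$ and $a\in\Lambda^s$. So $\delta a-\sum_j[x_j,a]y_j$ is central, and
\begin{equation}\label{top}
\delta\Lambda^s\subset Z+\sum_jZy_j .
\end{equation}

If $s=1$, take $\kappa=h$ and $\gamma=\delta$. The commutators of the $y_j$ are central, so by \eqref{top} the module $\delta^mT_m$ lies in the $Z$-span of the $y^\alpha$ with $|\alpha|\le m$. This gives (a). In a non-trivial relation as in (b), choose $\alpha$ with $c_\alpha\ne0$ and $|\alpha|$ maximal. Applying $\prod_i(\ad x_i)^{\alpha_i}$ gives $\alpha!\,\delta^{|\alpha|}c_\alpha=0$. Since $|\alpha|\le e$, we may cancel $\delta$ and reach a contradiction. From now on $s\ge2$.

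\smallskip
\textbf{2.} \emph{A projection.}
Let $\Lambda_0$ be the centralizer of $y_1,\dots,y_h$ in $\Lambda$. It contains $Z$. By the Jacobi identity it contains $[\Lambda,\Lambda]$, and in particular the $y_j$. The $Z$-linear map
\begin{equation}\label{pi}
\pi(t)=\delta t-\sum_j[t,y_j]x_j
\end{equation}
sends $\Lambda$ into $\Lambda_0$, and on $\Lambda_0$ it is multiplication by $\delta$.

Let $B_0=Z$, let $B_m$ be the span of the products of $m$ elements of $\Lambda_0$, and put $B=\bigcup_mB_m$. The $y_j$ are central in the algebra $B$. The derivations $D_i=\ad x_i$ preserve $B_m$, and any composition of more than $sm$ of them kills $B_m$. For $u\in B_m$ put
\[
\theta_m(u)=\sum_{|\alpha|\le sm}\frac{(-1)^{|\alpha|}}{\alpha!}\,
\delta^{sm-|\alpha|}\,y^\alpha D^\alpha u,\qquad D^\alpha=D_1^{\alpha_1}\cdots D_h^{\alpha_h}.
\]
This is the polynomial $\exp(-\tau_1D_1)\cdots\exp(-\tau_hD_h)u$ in $\tau$, homogenized to degree $sm$ and evaluated at the central elements $\delta,y_1,\dots,y_h$ of $B$. The map $\theta_m$ is $Z$-linear and raises degrees by $sm\deg\delta$. Exponentials of derivations are multiplicative, so for $u\in B_m$ and $u'\in B_{m'}$ we have
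\begin{equation}\label{mult}
\theta_{m+m'}(uu')=\theta_m(u)\theta_{m'}(u'),\qquad
\theta_m(1)=\delta^{sm},\qquad \theta_1(y_j)=0 .
\end{equation}
Inverting the product of exponentials gives, for $u\in\Lambda_0$,
\begin{equation}\label{invert}
\delta^{2s}u=\sum_{|\beta|\le s}\frac1{\beta!}\,\delta^{s-|\beta|}\,y^\beta\,
\theta_1\bigl(D_h^{\beta_h}\cdots D_1^{\beta_1}u\bigr).
\end{equation}

\smallskip
\textbf{3.} \emph{The reduced algebra.}
The elements $t_i'=\theta_1(\pi(t_i))\in B_{s+1}$ are homogeneous of small positive degree; we discard those that vanish. Put $\Lambda'=Z+\sum_iZt_i'$. We have $\delta\theta_1(\Lambda_0)=\theta_1(\pi(\Lambda_0))\subset\Lambda'$, so \eqref{invert} yields
\begin{equation}\label{expand}
\delta^{2s+1}\Lambda_0\subset\sum_{|\beta|\le s}y^\beta\Lambda'.
\end{equation}
By \eqref{mult}, $[\theta_1(u),\theta_1(u')]=\delta^s\theta_1([u,u'])$ for $u,u'\in\Lambda_0$. Hence $\Lambda'$ is a Lie subalgebra. Moreover $(\Lambda')^s\subset\theta_1(\delta\Lambda^s)\subset Z$, by \eqref{top} and \eqref{mult}.

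Let $A'\subset B$ be the algebra generated by $\Lambda'$. For $u\in\Lambda_0$ the difference $\theta_1(u)-\delta^su$ lies in $\sum_jy_jB_s$. So \eqref{mult} gives $\theta_{s+1}(t_i')=\delta^{s(s+1)}t_i'$. An element $u\in A'$ of degree at most $e$ is a $Z$-combination of products of at most $e$ of the $t_i'$. For such $u$ we conclude that
\begin{equation}\label{fixed}
u\in B_m\quad\text{and}\quad\theta_m(u)=\delta^{sm}u\qquad\text{whenever }m\ge(s+1)e .
\end{equation}

\smallskip
\textbf{4.} \emph{The center of $A'$.}
Let $Z'\supset Z$ be the center of $A'$. We claim that $Z'$ and $Z$ agree in degrees up to $\lambda'=\lambda/b^{C_1}$, for a suitable $C_1$ depending only on $s$.

Let $c\in Z'$ be homogeneous of degree $e\le\lambda'$, and put $m=(s+1)e$. By \eqref{expand}, $c$ commutes with $\delta^{2s+1}\Lambda_0$. This set is stable under the $D_i$, so every iterated derivative of $c$ commutes with it as well. Only derivatives of order at most $sm$ can be non-zero. Cancelling $\delta$, we see that they all commute with the elements $[x_i,x_j]\in\Lambda_0$. Hence the $D_i$ commute with each other on $c$ and on its derivatives.

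It follows that the sum $D_i\theta_m(c)$ telescopes to zero. By \eqref{fixed}, $\delta^{sm}[x_i,c]=0$. Together with \eqref{pi} this gives $\delta^{sm+2s+2}[t_i,c]=0$ for all $i$. Cancelling $\delta$ proves that $c\in Z$.

In particular $A'$ is torsion-free up to degree $\lambda'$. Apply the induction hypothesis to $A'$, the generators $t_i'$ and the Lie algebra $Z'+\Lambda'$, with $b$ replaced by a small number $b'\ge b$ bounding the degrees of the $t_i'$. We obtain $\gamma'$ and $y_1',\dots,y'_{\kappa'}$ of small degree, and $\gamma'\in Z$ by the claim. We show that
\[
\gamma=\delta^{2s+2}\gamma',\qquad (y_1,\dots,y_h,\,y_1',\dots,y_{\kappa'}'),\qquad \kappa=h+\kappa'
\]
have the required properties. Note that $\gamma\ne0$, as its degree is small.

\smallskip
\textbf{5.} \emph{Property (a).}
Let $T_m'$ be the $Z$-span of the products of at most $m$ of the $t_i'$. Using \eqref{pi} and reordering factors, and then using \eqref{expand}, we get
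\[
\delta^mT_m\subset\sum_{|\alpha|\le m}x^\alpha B_m,\qquad
\delta^{(2s+1)m}B_m\subset\sum_{|\beta|\le sm}y^\beta T_m'.
\]
By induction, $\gamma'^{\,m}$ times any product of at most $m$ of the $t_i'$ is a $Z'$-combination of a fixed set of at most $(sm+1)^{2\kappa'}$ homogeneous elements $w$. The coefficients have degree at most $m$ times a small quantity, so they lie in $Z$ by step~4. Thus $\gamma^mT_m$ lies in the $Z$-span of the elements $x^\alpha y^\beta w$. There are at most $(sm+1)^{2\kappa}$ of these.

\smallskip
\textbf{6.} \emph{Property (b).}
Write the relation as $\sum_\beta y^\beta u_\beta=0$, where $y^\beta$ involves only $y_1,\dots,y_h$, and $u_\beta\in A'$ is a $Z$-combination of monomials in the $y_j'$. Suppose some $u_\beta\ne0$, and choose such a $\beta$ with $|\beta|$ minimal. Put $m=(s+2)e$. Applying $D^\beta$ and the Leibniz rule gives
\[
\beta!\,\delta^{|\beta|}u_\beta\in\sum_jy_jB_{m-1}.
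\]
(For $e=0$ there is nothing to prove.) Now apply $\theta_m$. By \eqref{mult} and \eqref{fixed} we get $\delta^{|\beta|+sm}u_\beta=0$, and cancelling $\delta$ gives a contradiction. So all $u_\beta$ vanish, and the induction hypothesis shows that the relation is trivial.
\end{proof}

\subsection{One central extension}
The \emph{height} $\hgt M$ of a non-zero finite-dimensional graded module $M=\bigoplus_{j\ge0}M_j$ is the largest $j$ with $M_j\ne0$.

\begin{prop}\label{layer}
For each $\mu$ there is a constant $C$ with the following property. Let $L=L_1\oplus\dots\oplus L_\mu$ be a graded Lie algebra, and let $\fz\subset[L,L]$ be a graded central subspace. Let $M=\bigoplus_{j\ge0}M_j$ be a non-zero finite-dimensional graded $L$-module. Suppose that $b\ge\max(2,\mu,\dim L)$, that $M$ is generated by at most $b$ homogeneous elements, and that $\hgt(M/\fz M)\le b$. Then $\hgt M\le b^C$.
\end{prop}

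\begin{proof}
Now \emph{small} means at most $b^{C'}$ with $C'$ depending only on $\mu$. Put $\eta=\hgt M$; we may assume $\eta\ge1$. By the Poincar\'e--Birkhoff--Witt theorem, $\dim M\le b(\eta+1)^b$. Set
\begin{equation}\label{lambda}
\lambda_0=\frac{\eta}{2\log\bigl(b(\eta+1)^b\bigr)},\qquad \lambda=\frac{\lambda_0}{2\mu}.
\end{equation}

\textbf{1.} \emph{An extremal quotient.}
Among the non-zero graded quotients of $M$, choose $Q$ maximizing
\[
\hgt Q-\lambda_0\log\dim Q .
\]
Comparison with $M$ gives $\hgt Q\ge\eta/2$. Every non-zero graded submodule of $Q$ has the same height as $Q$. Otherwise, factoring it out would lower the dimension and keep the height.

Let $A$ be the image of the enveloping algebra $U(L)$ in $\End Q$, and let $Z$ be its center. If $z\in Z$ is non-zero and homogeneous, then $zQ$ has height $\hgt Q$. So the quotient $Q/\ker z$ has height $\hgt Q-\deg z$. By the choice of $Q$,
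\[
\dim(Q/\ker z)\ge\exp(-\deg z/\lambda_0)\dim Q,\qquad\text{so}\qquad
\dim\ker z\le\frac{\deg z}{\lambda_0}\dim Q .
\]
Hence $zz'\ne0$ for non-zero homogeneous $z,z'\in Z$ with $\deg z+\deg z'<\lambda_0$.

Let $a\in A$ be non-zero and homogeneous. It lies in the span of the products of at most $\deg a$ elements of $L$. This span is stable under $\ad L$ and is concentrated in degrees at most $\mu\deg a$. So repeated brackets with homogeneous elements of $L$ turn $a$ into a non-zero central element $z'$ of degree at most $\mu\deg a$. If $za=0$ with $z\in Z$, then $zz'=0$. Therefore $A$ is torsion-free up to degree $\lambda$.

If $A$ is commutative, then $\fz Q=0$, and $\eta\le2\hgt Q\le2b$. Assume that $A$ is not commutative. We shall show that $\lambda$ is small. By \eqref{lambda}, this implies that $\eta$ is small.

\smallskip
\textbf{2.} \emph{A spanning set.}
Suppose that $\lambda\ge b^{C_2}$, with $C_2$ large in terms of $\mu$. Apply Proposition~\ref{monomials} with $s=\mu-1$ to the non-zero images $t_i$ of a homogeneous basis of $L$. If $\kappa=0$, part (a) with $m=1$ gives $\gamma^2[t_i,t_j]=0$, and $A$ would be commutative. So $\kappa\ge1$.

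The space $\fz$ acts through $Z$, and $\hgt(Q/\fz Q)\le b$. So $Q$ is generated over $Z$ by $Q_{\le b}$. In turn, $Q_{\le b}$ is obtained by applying $T_b$ to the generators of $Q$. By Proposition~\ref{monomials}(a) there are homogeneous $w_1,\dots,w_K\in Q$ with
\begin{equation}\label{span}
\gamma^bQ\subset\sum_{i=1}^KZw_i,\qquad K\le b(\mu b+1)^{2\kappa}.
\end{equation}
Only those of degree at most $b+b\deg\gamma$ are needed, and we discard the others.

\smallskip
\textbf{3.} \emph{A relation of small degree.}
We count as in Siegel's lemma. Let $p=3b^2(\mu b+1)^4$, so that $p^\kappa>2K^2$. For $\alpha\in\{0,\dots,p-1\}^\kappa$ use \eqref{span} to write
\[
\gamma^by^\alpha w_i=\sum_jz_{\alpha ij}w_j .
\]
The elements $z_{\alpha ij}\in Z$ can be taken of degree at most $e_0$, for some small integer $e_0\ge1$.

We have $1\le\dim Z_{\le je_0}\le(je_0+1)^b$, and the right-hand side is less than $2^j$ for $j=16b^2e_0$. Hence there is a small $e$ with
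\[
\dim Z_{\le e+e_0}\le2\dim Z_{\le e}.
\]
Consider the $K^2$ equations $\sum_\alpha c_\alpha z_{\alpha ij}=0$ in the unknowns $c_\alpha\in Z_{\le e}$. They impose at most $2K^2\dim Z_{\le e}$ real linear conditions on a space of dimension $p^\kappa\dim Z_{\le e}$. So they have a non-zero solution.

The element $u=\sum_\alpha c_\alpha y^\alpha$ satisfies $\gamma^buw_i=0$ for all $i$. By \eqref{span}, $\gamma^{2b}u$ annihilates $Q$, so it is zero in $A$. All homogeneous components of the relation $\sum_\alpha\gamma^{2b}c_\alpha y^\alpha=0$ have small degree. Proposition~\ref{monomials}(b) gives $\gamma^{2b}c_\alpha=0$, and cancelling $\gamma$ gives $c_\alpha=0$ for all $\alpha$. This is a contradiction.
\end{proof}

\subsection{End of proof of Theorem~\ref{depth}}
Let $\m$ be of finite type, so that $n\ge2$, and let $\g=\g(\m)$. Put $L_i=\m_{-i}$. Grade the $L$-module $M=\g^*$ by $M_j=(\g_{j-\mu})^*$, so that $\hgt M=\nu+\mu$. The space $M/LM$ is dual to the centralizer of $\m$ in $\g$, which lies in $\m$. So $M$ is generated by at most $n$ homogeneous elements. For $1\le i\le\mu$ put
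\[
M^{(i)}=M/L_{>i}M .
\]

We first show that $\hgt M^{(1)}\le n^2$. This module is dual to the centralizer $\fc$ of $[\m,\m]$ in $\g$. The operators $\ad v$, $v\in\m_{-1}$, preserve $\fc$ and commute on it. Hence a non-zero $u\in\fc_j$ with $j\ge0$ defines a non-zero polynomial map
\[
f\colon\m_{-1}\to\m_{-1},\qquad f(v)=(\ad v)^{j+1}u,
\]
whose differential takes values in $\fc_0\subset\End\m_{-1}$. In other words $\sigma(\partial)f=0$, where $\sigma(\xi)$ is the linear map $v\mapsto\xi\otimes v\bmod\fc_0$.

By Tanaka's criterion, $\sigma(\xi)$ is injective for every complex $\xi\ne0$. Let $r=\dim\m_{-1}$. The $r\times r$ minors of $\sigma$ are forms of degree $r$ in $r$ variables with no common non-zero complex root. So $r$ generic linear combinations of them form a regular sequence, and the ideal they generate contains all forms of degree greater than $r(r-1)$. By Cramer's rule the minors, viewed as differential operators, annihilate $f$. Thus $j+1\le r(r-1)$, and $\hgt M^{(1)}\le r(r-1)+\mu\le n^2$.

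For $i=2,\dots,\mu$ in turn, apply Proposition~\ref{layer} to the algebra $L/L_{>i}$, the module $M^{(i)}$ and the central subspace $\fz=L_i$. This subspace lies in the derived algebra because $\m$ is fundamental, and $M^{(i)}/\fz M^{(i)}=M^{(i-1)}$. Starting from $b=n^2$, each step raises the bound to a power $C\ge1$ depending only on $\mu$. Since $M^{(\mu)}=M$, we obtain
\[
\nu+\mu\le n^{2C^{\mu-1}}.
\]
Finally, $\dim\g\le n(\nu+\mu+1)^n$ by the Poincar\'e--Birkhoff--Witt theorem. This proves Theorem~\ref{depth}(b).

\section{The geometry behind the examples}\label{geometry}

This section is not used in the proofs. The group of $\fn=\langle X,E_1,\dots,E_k\rangle$ can be identified with the jet space $J^{k-1}(\bbR,\bbR)$, with $\fn_{-1}$ giving the Cartan distribution. The integral curves of the left-invariant fields $X+cE_1$, $c\in\bbR$, are then the prolonged graphs of the polynomials $P$ of degree at most $k$. Use $x_i=P^{(k-i)}(0)$ as coordinates on the space of these curves. The curves through a given point of the jet space form an affine line in this space. The line has direction $E(t)$ for some $t$, and $c$ is an affine parameter on it.

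An element of $\cW$ is therefore a first integral of this family of curves which, at every point, is a polynomial of degree at most $\ell$ in the slope $c$. It is an analogue of a Killing tensor of order $\ell$. The Hankel minors found in \cite{DZ} as equations of secant varieties are the integrals of order one.

Integrals can be multiplied, and Lemma~\ref{basis} shows that all integrals of order $\ell$ are combinations of products of $\ell$ integrals of order one. Raising the order by one adds only two dimensions to the symbol. For fixed $k$, however, the number of integrals grows like $\ell^{k+1}$, and their top weight grows linearly in $\ell$. This accounts for the factorial and cubic growth in Corollary~\ref{growth}.

\end{document}
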